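\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline{\beta}}
\newcommand{\hi}{\overline{\beta}}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title{Sharp Welfare Bounds with Hedonic Budget Constraints and Unrestricted Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhattacharya, Oparina and Xu recover the distribution of compensating variation
from a change in a hedonic frontier, assuming scalar heterogeneity and single
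crossing. We remove both assumptions and determine what demand data then
identify. For changes below a data-dependent threshold, and away from the ends
of the attribute range, the sharp bounds on the welfare distribution are its
Laspeyres and Paasche counterparts, even when a continuum of markets is
observed. For changes of any size, sharp bounds are limits of finite linear
programs. Under bounded income effects, we give closed-form bounds on mean
welfare whose width is cubic in the change, against quadratic for those of
Hausman and Newey, and we show that the leading constant is optimal. Suitable
nonconvex budget sets restore point identification.
\end{abstract}

\section{Introduction}

In a hedonic market the price of a product is a nonlinear function of its
attributes (Rosen, 1974), and policy affects consumers by moving that function.
A reform of school admissions, for instance, alters how steeply rents rise with
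the quality of the local school. The resulting gains and losses must usually be
inferred from cross-sections in which each household is seen once.

Bhattacharya, Oparina and Xu (2024; henceforth BOX) solve this problem when
unobserved heterogeneity is a scalar and preferences satisfy single crossing.
Their main theorem obtains the compensating variation at each quantile of tastes
by integrating quantile demand along any path between the two frontiers. The
assumptions imply rank invariance: a household keeps its place in the
distribution of demand at all prices and incomes. This is a strong restriction.
It rules out, for example, two households whose Engel curves cross.

The present paper drops both assumptions and asks for the sharp statement that
replaces the theorem. Write $\Delta$ for the change in the slope coefficient of
the price schedule. The BOX formula remains path-independent, but it can err in
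either direction, whatever the size of the change. For small $\Delta$ we find the
exact bounds on the distribution of welfare. They depend only on demand under the
old and new schedules, and the BOX formula lies approximately midway between
them. The identified interval for mean welfare has length of order $\Delta^2$. If
income effects are bounded, this falls to order $\Delta^3$, and we find the exact
constant in both cases.\smallskip

\textbf{Contributions and Relation with Previous Literature}: Point
identification under scalar heterogeneity is studied by Heckman et al.\ (2010),
Hoderlein and Vanhems (2018), BOX and Centorrino et al.\ (2026). The closest work
under general heterogeneity is Hausman and Newey (2016). They show that mean
surplus is not identified, bound it when income effects are bounded, and propose
a numerical series approximation to more general bounds. Our Theorem 3 refines
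their comparison argument. The resulting interval lies inside theirs, is narrower
by a factor of order $\Delta$, and is sharp to leading order. Gauthier et al.\
(2023) identify the second-order Taylor expansion of welfare from moments of
demand. Our Theorem 1 shows that, without a bound on income effects, the
remainder in that expansion is not uniformly of smaller order across
observationally equivalent populations.

The Laspeyres and Paasche inequalities are classical (Hicks, 1942). Cosaert and
Demuynck (2018) use the weak axiom to bound distributions of money-metric
utility, without claiming sharpness. Our main contribution, Theorem 1, is that
the simplest such bounds cannot be improved by a continuum of further markets. To
our knowledge these are the first closed-form sharp welfare bounds for continuous
demand with such data and unrestricted heterogeneity. With finitely many budgets,
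sharp counterfactual bounds solve linear programs (McFadden and Richter, 1990;
Kitamura and Stoye, 2018, 2019). Theorem 2 shows that nothing is lost in passing
from such programs to smooth preferences that match a continuum of markets
exactly.

Two ingredients are borrowed. The rationalization of data by quantile demand
(Lemma 1) goes back to Hoderlein and Stoye (2015), Dette et al.\ (2016), Hausman
and Newey (2016) and, for nonlinear budgets, Blomquist et al.\ (2023).
Proposition 3 adapts the idea behind the discrete-choice results of Bhattacharya
(2015, 2018).\medskip

\textbf{Plan of the paper}: Section 2 sets out the model. Section 3 contains the
results, Section 4 applies them to the specification of BOX, and Section 5
concludes with what remains open. Longer proofs are in the Appendix.

\section{The Set-up and the Problem}

An attribute takes values in a compact interval, and its price is
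$\theta_1+\theta_2\,g(\cdot)$, where $g$ is smooth with $g'>0$ and $\theta$ varies
across markets. BOX implement their method with $g=\ln$. General schedules are
considered in Remark 1 and Section 3.4. We measure the attribute by
$s=g(\cdot)$, rescaled to lie in $[0,1]$. With $p=\theta_2$ and net income
$n=y-\theta_1$, consumption is $c=n-ps$. The observed budgets $(p,n)$ form a
compact convex set $\B\subset(0,\infty)\times\R$ with nonempty interior. Let
$Z=[0,1]\times\B$. Smooth means $C^\infty$.

\begin{assumption}
(i) Each consumer $\eta$ has a smooth utility $U(s,c,\eta)$ on $[0,1]\times\R$
with $U_s,U_c>0$; (ii) for each $(p,n)\in\B$, the function
$u(s)=U(s,n-ps,\eta)$ satisfies $u''<0$ wherever $u'=0$; (iii) the distribution
of $\eta$ is the same on all budgets.
\end{assumption}

Part (ii) is the ordinal form of the concavity assumption of BOX. Indeed, by
compactness, $-e^{-\lambda U}$ has negative second derivative along all observed
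frontiers when $\lambda$ is large, in either scale for the attribute. Demand
$S(p,n,\eta)$ is then unique and Lipschitz in $(p,n)$. With $m=U_s/U_c$, for
$s<1$,
\begin{equation}
S(p,n,\eta)\le s\iff m(s,n-ps,\eta)\le p. \label{mrs}
\end{equation}
A \emph{population} is any family of such consumers, indexed by a probability
space, with measurable demands. We usually suppress $\eta$. A population
\emph{generates} $F$ if $\Pr(S(p,n)\le s)=F(s,p,n)$ for all $(s,p,n)\in Z$ with
$s<1$. The researcher knows $F$.

The curve $t\mapsto(s,p+t,n+st)$ rotates a budget about a fixed bundle.
Differentiation along it is
\[
\D=\partial_p+s\,\partial_n .
\]
Call a function \emph{monotone} if it is nondecreasing in $s$ and along these
rotations. By (\ref{mrs}), the demand distribution of every population is
monotone. Call a function $A$ \emph{regular} if it is smooth on $Z$ with
$0<A<1$, $A_s>0$ and $\D A>0$.

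\begin{assumption}
The observed distribution $F$ is regular.
\end{assumption}

This says that demand has a positive density, that quantile demand satisfies the
Slutsky inequality strictly, and that some consumers, however few, choose each
end of the range. It restricts observables only.

The policy raises $p$ from $p_0$ to $p_0+\Delta$, and initial net income is
$n_0$. (A change in $\theta_1$ adds a known constant to the compensating
variation.) We assume that $(p_0+\pi,n_0+v)$ is interior to $\B$ for
$0\le\pi,v\le\Delta$. With $V$ denoting indirect utility, define $T(\pi)$ by
$V(p_0+\pi,n_0+T(\pi))=V(p_0,n_0)$. The compensating variation is
$T=T(\Delta)\in[0,\Delta]$. By the envelope theorem, as in Hausman (1981),
\begin{equation}
T'(\pi)=S(p_0+\pi,n_0+T(\pi)),\qquad T(0)=0. \label{ode}
\end{equation}
The \emph{sharp bounds} on a feature of $T$ are its infimum and supremum over all
populations that generate $F$. For probabilities and expectations, every
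intermediate value is attained by mixing populations.

\section{Results}

\subsection{Quantile Demand Under General Heterogeneity}

\begin{lemma}
Every regular $A$ is generated by a population indexed by a uniform
$\tau\in(0,1)$, in which the demand of consumer $\tau$ is the $\tau$th quantile
of $A(\cdot,p,n)$. (Proof in Appendix.)
\end{lemma}

We call this the \emph{quantile population} of $A$. The differential equation of
BOX computes the compensating variations in the quantile population of $F$. It is
therefore path-independent whether or not rank invariance holds. However, it
describes only one of the populations that generate the data.

\begin{proposition}
Suppose Assumptions 1 and 2 hold. For every $\Delta$ and every $x\in(0,1)$, the
value of $\Pr(T\le\Delta x)$ in the quantile population lies strictly between
the sharp bounds. (Proof in Appendix.)
\end{proposition}

\subsection{Sharp Bounds on Money-metric Welfare}

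Define the Laspeyres and Paasche distributions by
\[
F_L(x)=F(x,p_0,n_0),\qquad F_P(x)=F(x,p_0+\Delta,n_0+\Delta x).
\]

\begin{proposition}
In every population that generates $F$, for $x\in[0,1)$,
\begin{equation}
F_L(x)\le\Pr(T\le\Delta x)\le F_P(x). \label{LP}
\end{equation}
More generally, if $k,h\ge0$ and $k+h/\Delta\le x$, then
\begin{equation}
F(k,p_0,n_0+h)\le\Pr(T\le\Delta x). \label{L2}
\end{equation}
\end{proposition}

\begin{proof}
A consumer who chooses $s\le k$ on $(p_0,n_0+h)$ attains at least $V(p_0,n_0)$,
and can afford the same bundle on $(p_0+\Delta,n_0+\Delta x)$. Hence
$T\le\Delta x$. This gives (\ref{L2}), and $h=0$ gives the lower bound in
(\ref{LP}). If she chooses $s>x$ on $(p_0+\Delta,n_0+\Delta x)$, her bundle lies
strictly inside the original budget set, so $T>\Delta x$.
\end{proof}\medskip

These bounds ignore every intermediate market, and for a single consumer those
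markets determine $T$ exactly. Our main result is that in a heterogeneous
population they can add nothing at all.

\begin{theorem}
Suppose Assumptions 1 and 2 hold. There are $K,\Delta_0>0$, depending only on $F$
and $(p_0,n_0)$, with the following property. For every $\Delta\le\Delta_0$,
every $\eps>0$ and each $G\in\{F_L,F_P\}$, some population that generates $F$ on
all of $Z$ satisfies
\[
\sup_{K\Delta\le x\le1-K\Delta}\bigl|\Pr(T\le\Delta x)-G(x)\bigr|<\eps .
\]
Consequently:

(i) the bounds (\ref{LP}) are sharp for every $x\in[K\Delta,1-K\Delta]$;

(ii) if $F_P(K\Delta)<\tau<F_L(1-K\Delta)$, the sharp bounds on the $\tau$th
quantile of $T$ are $\Delta F_P^{-1}(\tau)$ and $\Delta F_L^{-1}(\tau)$;

(iii) the sharp bounds on $\E T$ are within $O(\Delta^3)$ of
$\Delta\int_0^1(1-F_P)$ and $\Delta\int_0^1(1-F_L)$. Their difference is
$\sigma\Delta^2+O(\Delta^3)$, where
\[
\sigma=\int_0^1\D F(s,p_0,n_0)\,ds>0 .
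\]
(Proof in Appendix.)
\end{theorem}

Parts (i) and (ii) are exact at each fixed $\Delta\le\Delta_0$. In particular,
part (i) gives the sharp bounds on the share of winners from a reform that
changes both $\theta_1$ and $\theta_2$, when the two frontiers cross in the stated
range.

The obstacle to attaining $F_L$ is that almost every consumer must have a kink at
her initial choice, while the data show substitution at every bundle on the
initial frontier. The proof assigns all of that substitution to a small group of
consumers who would not have chosen those bundles. Each has a target bundle just
below her initial choice. She keeps her attribute level while the target is
affordable, and otherwise retreats to a lower level. To attain $F_P$, we use
consumers who move to a target just above the initial frontier as soon as they
can afford it. These preferences are then smoothed without disturbing $F$.

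\begin{remark}
Theorem 1 survives if the researcher also observes every smooth schedule $P(s)$
that is convex in $s$ and whose tangent budgets lie in $\B$. On such a frontier
$m-P'$ again crosses zero only from above, so
$\Pr(S\le s)=F(s,P'(s),y-P(s)+sP'(s))$. These markets are thus already determined
by $F$, as in Blomquist et al.\ (2023).
\end{remark}

\textbf{Large changes}: The restriction on $\Delta$ cannot simply be dropped. Let
$F=\Phi((s+p-7/4)/\lambda)$, with $\Phi$ the normal distribution function, and
take $p_0=1$ and $\Delta=1/2$. If $S(1,n_0)\le13/16$ and
$S(5/4,n_0+13/64)\le9/16$, then two steps of revealed preference give
$T\le11/32$. So every population that generates $F$ has
\[
\Pr(T\le11/32)\ge2\Phi\bigl(1/(16\lambda)\bigr)-1 .
\]
This tends to one as $\lambda\to0$, whereas $F_L(11/16)$ tends to zero.

The next result covers changes of every size. Let $Z_1\subset Z_2\subset\cdots$ be
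finite subsets of the interior of $Z$ with dense union, and let
$\psi:\R\to\R$ be continuous and nondecreasing. The \emph{pattern} of a consumer
is the vector $e=(1\{S(p,n)\le s\})_{(s,p,n)\in Z_N}$. For each pattern that some
consumer exhibits, let $\overline\psi_e$ and $\underline\psi_e$ be the supremum
and infimum of $\psi(T)$ over such consumers. These numbers do not depend on the
data. Define
\[
\overline b_N=\max\sum_e w_e\overline\psi_e,\qquad
\underline b_N=\min\sum_e w_e\underline\psi_e ,
\]
where both programs range over probability vectors $w$ with
$\sum_e w_e\,e=F|_{Z_N}$.

\begin{theorem}
Suppose Assumptions 1 and 2 hold. For every $\Delta$, the values $\overline b_N$
decrease to the sharp upper bound on $\E\psi(T)$, and the values
$\underline b_N$ increase to the sharp lower bound. (Proof in Appendix.)
\end{theorem}

\subsection{Bounded Income Effects}

The extremal consumers of Theorem 1 have very large income effects. Following
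Hausman and Newey (2016), we now exclude them.

\begin{assumption}
There are constants $\lo\le0\le\hi$ such that, for every consumer and all
$(p,n),(p,n')\in\B$ with $n<n'$,
\[
\lo\,(n'-n)\le S(p,n')-S(p,n)\le\hi\,(n'-n).
\]
\end{assumption}

Written for compensating variation, the Hausman--Newey bounds on $\E T$ are
\begin{equation}
\int_0^\Delta e^{\beta(\Delta-\pi)}\,\E S(p_0+\pi,n_0)\,d\pi,\qquad
\beta=\lo,\hi . \label{HN}
\end{equation}
They differ by $(\hi-\lo)\,\E S(p_0,n_0)\,\Delta^2/2+O(\Delta^3)$. We replace
mean demand at fixed income by a mean taken along the initial frontier. Put
\[
\bar\xi(\pi)=\int_0^1\bigl[1-F(x,p_0+\pi,n_0+\pi x)\bigr]dx,\qquad
W(\beta)=\int_0^\Delta e^{\beta(\Delta-\pi)}(1-\beta\pi)\,\bar\xi(\pi)\,d\pi .
\]

\begin{theorem}
Suppose Assumptions 1--3 hold.

(i) Whenever $\hi\Delta<1$,
\begin{equation}
W(\lo)\le\E T\le W(\hi). \label{W}
\end{equation}
This interval lies inside (\ref{HN}), and its length is
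$(\hi-\lo)\,\sigma\Delta^3/6+O(\Delta^4)$.

(ii) If $\lo<-F_n/F_s<\hi$ on $Z$, the sharp bounds on $\E T$ over populations
satisfying Assumption 3 are $W(\lo)+o(\Delta^3)$ and $W(\hi)+o(\Delta^3)$.
(Proof in Appendix.)
\end{theorem}

The ratio $-F_n/F_s$ is the income effect of quantile demand. Under the condition
in (ii), the quantile population therefore satisfies Assumption 3. Hence the mean
delivered by the BOX formula is within $W(\hi)-W(\lo)$ of the truth, with no
restriction on the dimension of heterogeneity.

\subsection{Multiple Attributes and General Frontiers}

Now let $s$ be a vector in a compact set, let the schedule change from $P_a$ to
$P_b$, both continuous, and put $D=P_b-P_a$. Assume only that utility is
continuous and strictly increasing in $c$, and that tastes have the same
distribution in all markets. Write $S(P,y)$ for an optimal choice. The proof of
Proposition 2 gives
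\[
\Pr\{D(S(P_a,y))\le t\}\le\Pr(T\le t)\le\Pr\{D(S(P_b,y+t))\le t\}.
\]
If choices are unique and $U$ is $C^1$ with $U_c>0$, the proof of (\ref{W}) also
carries over. One sets $\Delta=1$, lets $\lo$ and $\hi<1$ bound the income slope
of $D(S)$, and takes $\bar\xi(\pi)$ to be the mean of the distribution
$t\mapsto\Pr\{D(S(P_a+\pi D,y+\pi t))\le t\}$. We make no claim of sharpness in
this generality.

By Remark 1, further convex budget sets cannot restore point identification.
Nonconvex ones can. Consider the two-parameter family
\[
P^{t,\eps}=-\eps\ln\bigl(e^{-P_a/\eps}+e^{-(P_b-t)/\eps}\bigr),\qquad \eps>0,
\]
whose members are smooth whenever $P_a$ and $P_b$ are.

\begin{proposition}
For every $t$ with $\Pr(T=t)=0$,
\[
\Pr(T\le t)=\lim_{\eps\to0}\Pr\{D(S(P^{t,\eps},y))<t\}.
\]
\end{proposition}

\begin{proof}
We have $0\le\min(P_a,P_b-t)-P^{t,\eps}\le\eps\ln2$. Suppose $T<t$. Then
$V(P_b,y+t)>V(P_a,y+\eps\ln2)$ for small $\eps$. Under $P^{t,\eps}$ the consumer
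can attain the left side, while any $s$ with $D(s)\ge t$ yields at most the right
side. So she chooses $D(S)<t$. Symmetrically, if $T>t$ she chooses $D(S)>t$ for
small $\eps$. Dominated convergence completes the proof.
\end{proof}

\section{Illustration}

BOX take $s$ to be log school quality and specify its $\tau$th quantile as
$r_0+r_1(y-\theta_1)+r_3\theta_2$. Let $x$ be this quantile before the reform, and
let $\theta$ change by $(\Delta_1,\Delta)$, with $r_1\Delta<1$. Inverting
(\ref{LP}) shows that, under any heterogeneity, the $\tau$th quantile of
compensating variation lies between
\[
\Delta_1+\Delta\,\frac{x+r_3\Delta}{1-r_1\Delta}\qquad\text{and}\qquad
\Delta_1+\Delta x .
\]
The length of this interval is $-\Delta^2(r_3+r_1x)/(1-r_1\Delta)$, and the BOX
formula equals its midpoint up to $O(\Delta^3)$.

For a rough magnitude, we ignore sampling error and the other housing attributes.
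At the median, BOX report $r_1=0.00006$ and $r_3=-0.00037$, with $\Delta=42.03$
and $x\approx5.9$. The interval is then about \pounds0.03 wide, and under
\pounds0.10 for all coefficients consistent with the rounding. Their estimated
median gain of \pounds3.52 a week thus depends very little on rank invariance. At
the other two quartiles, the reported point estimates give $r_3+r_1x>0$. This
violates the Slutsky inequality, which would have to be imposed in estimation
before the bounds are used.

\section{Conclusion}

Without rank invariance, hedonic demand data leave mean welfare undetermined in
an interval of length about $\sigma\Delta^2$. Bounded income effects reduce this
to about $(\hi-\lo)\sigma\Delta^3/6$. For small changes, the sharp bounds on
interior quantiles and on the share of winners require only the old and new price
schedules.

Two questions remain open. For large changes we have shown that this closed form
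fails, and we obtain the sharp bounds only as limits of linear programs. For
small changes we have shown that both envelopes in (\ref{LP}) are approached
uniformly in the interior, but not that every distribution between them is
feasible.

\head{References}

\begin{enumerate}
\item Bhattacharya, D., 2015. Nonparametric welfare analysis for discrete choice.
Econometrica, 83(2), pp.617--649.
\item Bhattacharya, D., 2018. Empirical welfare analysis for discrete choice:
some general results. Quantitative Economics, 9(2), pp.571--615.
\item Bhattacharya, D., Oparina, E. and Xu, Q., 2024. Demand and welfare analysis
with hedonic budget constraints. arXiv:2411.01064, version of August 2026.
\item Blomquist, S., Kumar, A., Liang, C.-Y. and Newey, W.K., 2023. Nonlinear
budget set regressions for the random utility model. NBER Working Paper 31194.
\item Centorrino, S., F\`eve, F. and Florens, J.-P., 2026. Identification and
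estimation of consumers' preferences from repeated observations under nonlinear
pricing. arXiv:2604.25507.
\item Cosaert, S. and Demuynck, T., 2018. Nonparametric welfare and demand
analysis with unobserved individual heterogeneity. Review of Economics and
Statistics, 100(2), pp.349--361.
\item Dette, H., Hoderlein, S. and Neumeyer, N., 2016. Testing multivariate
economic restrictions using quantiles: the example of Slutsky negative
semidefiniteness. Journal of Econometrics, 191(1), pp.129--144.
\item Gauthier, C., Maes, S. and Malhotra, R., 2023. Consumer welfare under
individual heterogeneity. arXiv:2303.01231, revised version.
\item Hausman, J.A., 1981. Exact consumer's surplus and deadweight loss. American
Economic Review, 71(4), pp.662--676.
\item Hausman, J.A. and Newey, W.K., 2016. Individual heterogeneity and average
welfare. Econometrica, 84(3), pp.1225--1248.
\item Heckman, J.J., Matzkin, R.L. and Nesheim, L., 2010. Nonparametric
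identification and estimation of nonadditive hedonic models. Econometrica, 78(5),
pp.1569--1591.
\item Hicks, J.R., 1942. Consumers' surplus and index-numbers. Review of Economic
Studies, 9(2), pp.126--137.
\item Hoderlein, S. and Stoye, J., 2015. Testing stochastic rationality and
predicting stochastic demand: the case of two goods. Economic Theory Bulletin,
3(2), pp.313--328.
\item Hoderlein, S. and Vanhems, A., 2018. Estimating the distribution of welfare
effects using quantiles. Journal of Applied Econometrics, 33(1), pp.52--72.
\item Kitamura, Y. and Stoye, J., 2018. Nonparametric analysis of random utility
models. Econometrica, 86(6), pp.1883--1909.
\item Kitamura, Y. and Stoye, J., 2019. Nonparametric counterfactuals in random
utility models. arXiv:1902.08350.
\item McFadden, D. and Richter, M.K., 1990. Stochastic rationality and revealed
stochastic preference. In Preferences, Uncertainty, and Optimality, Westview
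Press, pp.161--186.
\item Rosen, S., 1974. Hedonic prices and implicit markets: product
differentiation in pure competition. Journal of Political Economy, 82(1),
pp.34--55.
\end{enumerate}

\appendix
\section*{Appendix}

\head{Proof of Lemma 1}

\begin{proof}
Put $G(s,c,p)=A(s,p,c+ps)$ on the compact set $Z'$ where this is defined, so that
$G_p=\D A>0$. Choose $0<p_1<p_2$ so that all prices in $\B$ lie in $(p_1,p_2)$.
We first extend $G$ smoothly to $[0,1]\times\R\times[p_1,p_2]$, with $G_p>0$,
$G=0$ at $p_1$ and $G=1$ at $p_2$.

These requirements are preserved by convex combinations with weights depending on
$(s,c)$. By a partition of unity, it suffices to meet them near each $(s,c)$. If
the fibre of $Z'$ over this point is empty, use any smooth $H(p)$ with $H'>0$,
$H(p_1)=0$ and $H(p_2)=1$. Otherwise the fibre is a compact interval, since $\B$
is convex. Extend $G$ to a neighbourhood of it on which $0<G<1$ and $G_p>0$. Take
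a cutoff $\chi(p)$ supported there, equal to one near the fibre and monotone on
either side. Choose $H$ as before, with $H<G$ on the closure of $\{\chi'>0\}$ and
$H>G$ on the closure of $\{\chi'<0\}$. Then $\chi G+(1-\chi)H$ has the required
properties near $(s,c)$.

Define $m_\tau(s,c)\in(p_1,p_2)$ by $G(s,c,m_\tau)=\tau$. Let $U(s,c,\tau)$ be the
value at $s=0$ of the solution of $dc/ds=-m_\tau$ through $(s,c)$. Then $U$ is
smooth in $(s,c)$, $U_c>0$ and $U_s=m_\tau U_c>0$. On a budget in $\B$, we have
$m_\tau\le p$ if and only if $\tau\le A(s,p,n)$. Where $m_\tau=p$, the derivative
of $m_\tau$ along the budget is $-A_s/\D A<0$. So Assumption 1 holds, and
(\ref{mrs}) gives the result.
\end{proof}

\head{Proof of Proposition 1}

\begin{proof}
In a quantile population, the compensating variation $T_\tau$ is continuous and
nondecreasing in $\tau$, by (\ref{ode}). It equals $0$ for $\tau$ near $0$ and
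$\Delta$ for $\tau$ near $1$. Let $\tau^*$ be the value of $\Pr(T\le\Delta x)$ in
the quantile population of $F$. Then $T_{\tau^*}=\Delta x$. Write $q$ for the
demand of consumer $\tau^*$. The function
$\pi\mapsto q(p_0+\pi,n_0+T_{\tau^*}(\pi))$ is continuous, has average $x$ on
$[0,\Delta]$, and has derivative $-\D F/F_s<0$ when its value is in $(0,1)$. It
therefore takes every value in some interval
$(x-3\gamma,x+3\gamma)\subset(0,1)$.

Take a population with utilities $c-(p_0/\lambda)e^{\lambda(k-s)}$. Choose
$\lambda$ large and give $k$ a smooth, concentrated density, so that all demands
$k-\lambda^{-1}\ln(p/p_0)$ lie in $(x-2\gamma,x-\gamma)$. Its demand distribution
$A$ is smooth, and all its members have $T<\Delta x$. For small $\eps$, the
function $R=(F-\eps A)/(1-\eps)$ is regular.

Put $\tau'=(\tau^*-\eps)/(1-\eps)$. Since $0\le A\le1$, the $\tau'$th quantile of
$R$ is at most $q$. It is strictly smaller wherever $0<q<x-2\gamma$, because
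$A=0$ there. Comparison of solutions of (\ref{ode}) gives $T_{\tau'}<\Delta x$ in
the quantile population of $R$, so $\Pr(T\le\Delta x)>\tau'$ in that population.
Mixing it with the $A$-population, with weights $1-\eps$ and $\eps$, generates
$F$ and gives $\Pr(T\le\Delta x)>(1-\eps)\tau'+\eps=\tau^*$.

For the other direction, place the demands of $A$ in $(x+\gamma,x+2\gamma)$ and
put $\tau'=\tau^*/(1-\eps)$. The $\tau'$th quantile of $R$ is now at least $q$,
strictly so wherever $x+2\gamma<q<1$. The mixture has
$\Pr(T\le\Delta x)<(1-\eps)\tau'=\tau^*$.
\end{proof}

\head{Two Tools}

\textbf{Averaging}: Fix $a,d>0$. For $\alpha\in\R^3$, the change of bundles
$(s,c)\mapsto(as+\alpha_1,\,dc+\alpha_3-\alpha_2s)$ sends $z=(s,p,n)$ to
$z^\alpha=(s',p',n')$, where
\[
s'=as+\alpha_1,\qquad p'=(dp+\alpha_2)/a,\qquad n'=dn+\alpha_3+\alpha_1p' .
\]
It maps budgets to budgets and rotations to rotations, preserving their
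directions. Let $\rho$ be a smooth, compactly supported density. For a bounded
Borel function $A$ defined at all relevant points, put
$A^\rho(z)=\int A(z^\alpha)\rho(\alpha)\,d\alpha$. Since $\alpha\mapsto z^\alpha$
is a diffeomorphism depending smoothly on $z$, this is an integral operator with
a smooth kernel. Hence:

\begin{enumerate}
\item[(a)] $A^\rho$ is smooth, and it is monotone if $A$ is.
\item[(b)] Bounded pointwise convergence of $A_N$ to $A$ implies
$A_N^\rho\to A^\rho$ in $C^1(Z)$.
\item[(c)] If $A$ is smooth and $(a,d,\alpha)$ is within $O(\eps)$ of $(1,1,0)$
on the support of $\rho$, then $\|A^\rho-A\|_{C^1(Z)}=O(\eps)$.
\end{enumerate}

\textbf{Decomposition}: Extend $F$ to a slightly larger set
$Z^+=[-\kappa,1+\kappa]\times\B^+$ on which it is still regular, where $\B^+$ is
a compact convex neighbourhood of $\B$. From here until the end of the proof of
Theorem 1 we use coordinates $(s,w,\pi)$, with
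\[
\pi=p-p_0,\qquad w=n-n_0-\pi s .
\]
Thus $w$ is the height of the bundle above the initial frontier. In these
coordinates $\D=\partial_\pi$, and the derivative along a budget is
$X=\partial_s-\pi\partial_w$. Also $F_L(x)=F(x,0,0)$ and $F_P(x)=F(x,0,\Delta)$.
The budget through $(s,w,\pi)$ has height $w-\pi(k-s)$ at attribute level $k$. We
say that it \emph{passes below} the target $(k,h)$ if this height is less than
$h$.

\begin{lemma}
For every sufficiently large $K$ there is $\Delta_0>0$ with the following
property. Let $\Delta\le\Delta_0$ and $\delta=K\Delta$. Let $I$ be $[0,\Delta]$
or $[-\Delta,0]$, and let $J=-\delta I$. There are $M>0$, with
$\mu=M\delta\Delta<1$, and monotone functions $A_{k,h}:Z^+\to[0,M]$, for
$(k,h)\in[0,1]\times J$, of the form
\begin{equation}
A_{k,h}=\begin{cases}
0,& s\le k-\delta,\\
f_{k,h}(s,w,\pi)\,1\{w-\pi(k-s)<h\},& k-\delta<s<k,\\
M,& s\ge k.
\end{cases} \label{type}
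\end{equation}
Here $f_{k,h}$ is continuous and does not depend on $\pi$ for $|\pi|\le\Delta$.
The remainder $R=F-\int_0^1\int_JA_{k,h}\,dh\,dk$ is continuous and monotone,
with values in $[0,1-\mu]$. For each $s\in[0,1-\delta]$, the value $R(s,0,\pi)$
is constant in $\pi\in I$.
\end{lemma}

\begin{proof}
Write $\phi=\D F$ and $\phi_0(s)=\phi(s,0,0)$. On $Z^+$, the functions $\phi$,
$XF$, $F$ and $1-F$ are bounded away from zero. Constants $C$ do not depend on
$\omega$, $\delta$, $\Delta$, $k$ or $h$.

\emph{Step 1: definition.} Let $\chi:\R\to[0,1]$ be smooth, equal to one on
$[-1,1]$ and zero outside $[-2,2]$. For small $\omega>0$ put
\[
e(s,w,\pi)=\chi(w/\omega)\,\chi(\pi/\omega)\,[\phi(s,w,\pi)-\phi_0(s)] .
\]
This is defined for all real $w$ and $\pi$, with $|e|\le C\omega$ and
$|\nabla e|\le C$. For $0<r<\delta$ put
\[
\kappa_1(r)=\frac{6(\delta-r)}{\delta^3},\qquad
\kappa_2(r)=\frac{12\,r(\delta-r)}{\delta^4},\qquad\text{so that}\quad
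\int_0^\delta r\kappa_i(r)\,dr=1 .
\]
With $r=k-s$ and $\pi'=(w-h)/r$, the budget passes below the target exactly when
$\pi>\pi'$. Define
\[
f_{k,h}=\kappa_1(r)\bigl[\phi_0(s)+\Lambda(\pi-\omega)^+\bigr]
+\kappa_2(r)\,e(s,w,\pi'),
\]
with $\Lambda$ chosen in Step 2. We shall take $\Delta_0\le\omega$, so that
$f_{k,h}$ does not depend on $\pi$ for $|\pi|\le\Delta$.

\emph{Step 2: each $A_{k,h}$ is monotone.} We have $Xr=-1$ and
$X\pi'=-(\pi-\pi')/r$. Therefore
\[
Xf_{k,h}=\frac{6}{\delta^3}\bigl[\phi_0+\Lambda(\pi-\omega)^+\bigr]
+\kappa_1\phi_0'-\kappa_2'e+\kappa_2(e_s-\pi e_w)
-\frac{\kappa_2}{r}(\pi-\pi')e_\pi ,
\]
with $e$ and its derivatives evaluated at $(s,w,\pi')$. Note that
$\kappa_1,\kappa_2\le6/\delta^2$ and $|\kappa_2'|,\,\kappa_2/r\le12/\delta^3$. If
$\pi>\pi'$ and $e_\pi\ne0$, then $|\pi'|\le2\omega$, and so
$0<\pi-\pi'\le(\pi-\omega)^++3\omega$. Hence, where $\pi>\pi'$,
\[
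\Bigl|\delta^3Xf_{k,h}-6\bigl[\phi_0+\Lambda(\pi-\omega)^+\bigr]\Bigr|
\le C(\delta+\omega)+C(\pi-\omega)^+ .
\]
Fix $\Lambda\ge C/6$. Then fix $\omega$ and $\delta_0\le1/2$ so small that, for
$\delta\le\delta_0$,
\begin{equation}
0\le Xf_{k,h}\le C/\delta^3\quad\text{where }\pi>\pi', \label{Xf}
\end{equation}
and also $|e|\le\phi_0/2$. Since $\kappa_2\le2\kappa_1$, we get
$0\le f_{k,h}\le M:=C/\delta^2$ everywhere.

The indicator in (\ref{type}) is constant along a budget, so $A_{k,h}$ is
nondecreasing along budgets. A rotation leaves $r$ and $\pi'$ fixed and raises
$\pi$, so $A_{k,h}$ is also nondecreasing along rotations.

\emph{Step 3: the remainder along budgets.} Let $A=\iint A_{k,h}\,dh\,dk$. Then
$0\le A\le\mu=C/K$. At any given point, $A_{k,h}$ is continuous for almost every
$(k,h)$, so $A$ is continuous. Along a budget, $A_{k,h}$ has slope at most
$C/\delta^3$ on an interval of length $\delta$, by (\ref{Xf}). It is otherwise
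constant, except for a jump of at most $M$ at $s=k$; there is no jump at
$k-\delta$, because $\kappa_1(\delta)=\kappa_2(\delta)=0$. Integrating over $k$
and $h$, we find that $A$ is Lipschitz along budgets with constant at most
\[
\delta\Delta\,(C/\delta^2+M)\le C/K .
\]
For large $K$, therefore, $R=F-A$ is nondecreasing along budgets and takes values
in $[0,1-\mu]$. Given $K$, we require $K\Delta_0\le\delta_0$.

\emph{Step 4: the remainder along rotations.} Fix $(s,w)$ and substitute
$k=s+r$ and $h=w-\pi'r$, so that $|dh|=r\,|d\pi'|$. This shows that $A$ is
Lipschitz in $\pi$, and that almost everywhere
\[
\partial_\pi A=\int_0^\delta r\,f_{s+r,\,w-\pi r}(s,w,\pi)\,
1\{w-\pi r\in J,\ s+r\in[0,1]\}\,dr+Q .
\]
Here $Q$ comes from the term $\Lambda(\pi-\omega)^+$, and
$0\le Q\le3\Lambda\Delta\,1\{\pi>\omega\}$. There are three cases.

If $|\pi|\le\omega$ and $|w|\le\omega$, then $Q=0$. Without the indicator, the
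integrand is $r[\kappa_1\phi_0+\kappa_2(\phi-\phi_0)]$, which is nonnegative and
integrates to $\phi$. So $\partial_\pi A\le\phi$. Equality holds when $w=0$,
$\pi\in I$ and $s\in[0,1-\delta]$, since the indicator is then identically one.

If $|\pi|\le\omega<|w|$, the indicator vanishes, since $w-\pi r\in J$ would imply
$|w|\le\delta(\Delta+\omega)\le\omega$. So $\partial_\pi A=0$.

If $|\pi|>\omega$, the indicator confines $r$ to an interval of length at most
$\delta\Delta/\omega$, and $rf\le C/\delta$. So
$\partial_\pi A\le C\Delta/\omega+3\Lambda\Delta$, which is below $\phi$ when
$\Delta_0$ is small.

Thus $\partial_\pi R\ge0$ throughout, with equality where claimed.
\end{proof}

\head{Proof of Theorem 1}

\begin{proof}
\emph{Step 1: from monotone functions to populations.} Suppose
$F=\int A_j\,d\nu(j)$ on $Z^+$, where $\nu$ is a probability measure and the
$A_j:Z^+\to[0,1]$ are monotone and jointly measurable. Given small $\eps$, take
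$a=d=1$. Choose $\rho$ supported within $\eps$ of zero and so concentrated that
$\|F^\rho-F\|_{C^1(Z)}\le\eps^2$. Put
\[
A_j^\eps=\frac{(1-2\eps)A_j^\rho+\eps F}{1-\eps},\qquad
A_*^\eps=F+\frac{1-2\eps}{\eps}\,(F-F^\rho).
\]
All these functions are regular, by (a), and
$F=(1-\eps)\int A_j^\eps\,d\nu+\eps A_*^\eps$. The corresponding mixture of their
quantile populations therefore generates $F$ exactly.

Write $\Gamma^\eps(x)$ for $\Pr(T\le\Delta x)$ in the mixture, and
$\Gamma_j^\eps(x)$ for the same probability in component $j$. Proposition 2
applies to each component, with $A_j^\eps$ in place of $F$. Moreover
$A_j^\eps(z)\to A_j(z)$ as $\eps\to0$ at every continuity point $z\in Z$ of
$A_j$. Fix $x\in[\delta,1-\delta]$, where $\delta=K\Delta$.

\emph{Step 2: the Laspeyres bound.} Apply Lemma 2 with $I=[0,\Delta]$. The
components are the functions $A_{k,h}/M$, weighted by $M\,dk\,dh$, and
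$R/(1-\mu)$, with weight $1-\mu$. We claim that, for almost every $j$,
\[
\limsup_{\eps\to0}\Gamma_j^\eps(x)\le A_j(x,0,0).
\]
For the remainder, this follows from the upper bound in (\ref{LP}), because
$R(x,0,\Delta)=R(x,0,0)$. For $k<x$, the right side is one. For $k>x$ and $h<0$,
choose $x'\in(x,k)$ with $\Delta(k-x')<-h$. The budget through $(x',0,\Delta)$
passes strictly above the target, so $A_j$ vanishes near that point. Hence
\[
\Gamma_j^\eps(x)\le\Gamma_j^\eps(x')\le A_j^\eps(x',0,\Delta)\to0 .
\]
This proves the claim. Fatou's lemma gives $\limsup\Gamma^\eps(x)\le F_L(x)$, and
then (\ref{LP}) gives $\Gamma^\eps(x)\to F_L(x)$.

\emph{Step 3: the Paasche bound.} The function
$\hat F(s,w,\pi)=1-F(1-s,w,-\pi)$ is regular on the reflected domain. The proof
of Lemma 2 does not use the sign of prices, so we may apply it to $\hat F$ with
$I=[-\Delta,0]$, taking $K$ and $\Delta_0$ to serve for both $F$ and $\hat F$.
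Reflecting back, we decompose $F$ into monotone components of two kinds.

The first is a continuous remainder that takes equal values at $(x,0,0)$ and
$(x,0,\Delta)$. The others are indexed by targets
$(k,h)\in[0,1]\times[0,\delta\Delta]$. Such a component $A_j$ is zero for
$s\le k$. For $s>k$ it equals one, unless $s<k+\delta$ and the budget passes
below the target. In that case it is a continuous function that does not depend
on $\pi$ for $|\pi|\le\Delta$. We claim that, for almost every $j$,
\[
\liminf_{\eps\to0}\Gamma_j^\eps(x)\ge A_j(x,0,\Delta).
\]
For the remainder, use the lower bound in (\ref{LP}). If $x<k$, the right side is
zero. If $k<x<k+h/\Delta$, the budgets through $(x,0,0)$ and $(x,0,\Delta)$ both
pass below the target. So $A_j$ takes the same value at these two points, and it
is continuous at the first. The lower bound in (\ref{LP}) again applies. If
$k+h/\Delta<x$, choose $k'>k$ and $h'>h$ with $k'+h'/\Delta\le x$. Then $A_j=1$
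near $(k',h',0)$, and (\ref{L2}) gives
\[
\Gamma_j^\eps(x)\ge A_j^\eps(k',h',0)\to1 .
\]
Fatou's lemma and (\ref{LP}) now give $\Gamma^\eps(x)\to F_P(x)$.

\emph{Step 4: conclusions.} In both cases, nondecreasing functions converge
pointwise to a continuous limit on $[\delta,1-\delta]$. The convergence is
therefore uniform, which proves the main assertion and (i). For small $\Delta_0$
both $F_L$ and $F_P$ are strictly increasing, which gives (ii). Finally,
$\E T=\Delta\int_0^1\Pr(T>\Delta x)\,dx$, and
$F_P(x)-F_L(x)=\Delta\phi_0(x)+O(\Delta^2)$ uniformly in $x$. The two end
intervals, each of length $K\Delta$, thus account for $O(\Delta^3)$. This gives
(iii).
\end{proof}

\head{Proof of Theorem 2}

\begin{proof}
We return to the coordinates $(s,p,n)$. By construction, $\overline b_N$ is the
supremum of $\E\psi(T)$ over populations that match $F$ on $Z_N$. So it decreases
to a limit $\overline b$, which is at least the sharp upper bound. Choose such
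populations with $\E\psi(T)\to\overline b$, and let $F_N$ be their demand
distributions.

\emph{Step 1.} We have $F_N\to F$ on the interior of $Z$. To see this, start at an
interior point $z$, raise $s$ by $t_1$, rotate by $t_2$, and raise $s$ by $t_3$.
As the $t_i$ range over a small interval $(0,t)$, the endpoints
$(s+t_1+t_3,\,p+t_2,\,n+(s+t_1)t_2)$ fill an open set. One of them, $z'$, lies in
$Z_N$ for all large $N$, and $F_N(z)\le F_N(z')=F(z')$ by monotonicity. Letting
$t\to0$ gives $\limsup F_N(z)\le F(z)$. Reversing the moves gives the opposite
inequality.

\emph{Step 2.} We may assume that all marginal rates of substitution lie in one
compact subinterval of $(0,\infty)$. Indeed, replace $m$ by $\chi(m)$, where
$\chi$ is smooth and increasing, takes values in such an interval, and is the
identity near the prices in $\B$. Rebuild utility as in the proof of Lemma 1. By
(\ref{mrs}) and (\ref{ode}), neither demand nor $T$ changes.

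\emph{Step 3.} Fix $n^*>n_0$ with $(p_0,n^*)$ interior to $\B$. Take $a=1-\eps^2$
and $d=1-\eps$, and let $\rho$ be supported within $\eps^3$ of
$(\eps^2/2,\,\eps p_0,\,\eps n^*)$. Then $s'\in(0,1)$ and
\[
(p',n')=(1-\eps)(p,n)+\eps(p_0,n^*)+O(\eps^2).
\]
So $z\mapsto z^\alpha$ maps $Z$ into its interior for small $\eps$. Give each
consumer an independent draw $\alpha$ from $\rho$, and the utility
\[
U^\alpha(s,c)=U(as+\alpha_1,\,dc+\alpha_3-\alpha_2s).
\]
By Step 2, $U^\alpha_s>0$ for small $\eps$. Along the budget $(p,n)$, this utility
is the original one along $(p',n')$, reparametrized. Hence Assumption 1 holds,
and the new population generates $F_N^\rho$.

On the initial frontier, the change of bundles moves $s$ by $O(\eps^2)$ and $c$
by $\eps(n^*-n_0)+O(\eps^3)$. By Step 2, $U^\alpha\ge U$ there. On every budget in
$\B$ the displacement is $O(\eps)$, so $U^\alpha(s,c)\le U(s,c+C\eps)$. Both
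statements hold uniformly over consumers. Therefore
\[
V(p_0,n_0)\le V^\alpha(p_0,n_0)=V^\alpha(p_0+\Delta,n_0+T^\alpha)
\le V(p_0+\Delta,n_0+T^\alpha+C\eps),
\]
which gives $T^\alpha\ge T-C\eps$.

\emph{Step 4.} By Step 1, (b) and (c), we have
$\|F-F_N^\rho\|_{C^1(Z)}\le C\eps$ for large $N$. Hence, for small $\eps$, the
function
\[
R=F+\frac{1-\sqrt\eps}{\sqrt\eps}\,(F-F_N^\rho)
\]
is regular. Mix the population of Step 3, with weight $1-\sqrt\eps$, and the
quantile population of $R$, with weight $\sqrt\eps$. The mixture generates $F$.
Letting $N\to\infty$ and then $\eps\to0$ shows that the sharp upper bound is at
least $\overline b$.

For the lower bound, take $n^*<n_0$. Then $U^\alpha\le U$ on the initial frontier
and $U^\alpha(s,c)\ge U(s,c-C\eps)$ on all budgets in $\B$. So
$T^\alpha\le T+C\eps$, and the rest is unchanged.
\end{proof}

\head{Proof of Theorem 3}

\begin{proof}
\emph{Part (i).} Write $S[\pi,v]=S(p_0+\pi,n_0+v)$. Since $\hi\Delta<1$, the map
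$x\mapsto S[\pi,\pi x]-x$ is strictly decreasing, and it has a unique zero
$\xi(\pi)\in[0,1]$. Moreover $\xi(\pi)\le x$ if and only if $S[\pi,\pi x]\le x$.
So $\E\xi(\pi)=\bar\xi(\pi)$.

The bundle chosen at $(p_0+\pi,n_0+\pi\xi)$ lies on the initial frontier. It is
therefore no better than the initial choice, and so $T(\pi)\ge\pi\xi(\pi)$. By
(\ref{ode}) and Assumption 3,
\[
\xi+\lo\,(T-\pi\xi)\le T'\le\xi+\hi\,(T-\pi\xi).
\]
Multiply the two inequalities by $e^{\lo(\Delta-\pi)}$ and $e^{\hi(\Delta-\pi)}$
respectively, integrate over $[0,\Delta]$, and take expectations. This gives
(\ref{W}).

Assumption 3 also gives $(1-\hi\pi)\xi\le S[\pi,0]\le(1-\lo\pi)\xi$, so the
interval lies inside (\ref{HN}). Integration by parts yields
\[
W(\beta)=\Delta\bar\xi(\Delta)
-\int_0^\Delta\pi e^{\beta(\Delta-\pi)}\,\bar\xi'(\pi)\,d\pi .
\]
Since $\bar\xi'(0)=-\sigma$, it follows that
\begin{equation}
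W(\beta)=W(0)+\beta\sigma\Delta^3/6+O(\Delta^4). \label{Wexp}
\end{equation}

\emph{Part (ii).} Consider the quantile population of a fixed regular $A$. Put
$\beta_A=-A_n/A_s$, and let $W_A$ be $W$ computed from $A$. Take a consumer with
interior initial demand $s$, and put $\lambda=\D A/A_s$ at $(s,p_0,n_0)$. Then
\[
\xi(\pi)=s-\lambda\pi+O(\pi^2),\qquad T(\pi)=s\pi-\lambda\pi^2/2+O(\pi^3).
\]
Hence $T'-\xi=S[\pi,T]-S[\pi,\pi\xi]=\beta_A\lambda\pi^2/2+O(\pi^3)$. For almost
every consumer at a corner, this difference is zero for small $\pi$. Quantile
demands are uniformly Lipschitz, so $|T'-\xi|\le C\pi^2$ for all consumers.
Dominated convergence and $d\tau=A_s\,ds$ give
\begin{equation}
\E T=W_A(0)+\frac{\Delta^3}{6}\int_0^1(\beta_A\,\D A)(s,p_0,n_0)\,ds+o(\Delta^3).
\label{third}
\end{equation}

Now fix $\beta\in(\lo,\hi)$ and $\eps\in(0,1)$. Let
$\ell=s-\beta n+(|\beta|+1)p+\ell_0$, with $\ell_0$ chosen so that $\ell\ge1$ on
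$Z$. Note that $\D\ell\ge1$. Define
\[
A=\omega\Bigl[\Lambda\ell+(1-\eps)\tanh\Bigl(\frac{p-p_0}{\omega}\Bigr)\D F\Bigr].
\]
For large $\Lambda$, uniformly in $\omega>0$, the functions $A$, $A_s$ and $\D A$
are positive, and $\beta_A=\beta+O(1/\Lambda)\in(\lo,\hi)$. With $\Lambda$ fixed,
$A$, $A_s$ and $A_n$ are $O(\omega)$, while
\[
\D A=(1-\eps)\tanh'\Bigl(\frac{p-p_0}{\omega}\Bigr)\D F+O(\omega).
\]
Put $\mu=2\max A$. Since $\tanh'\le1$, both $A/\mu$ and $R=(F-A)/(1-\mu)$ are
regular for small $\omega$, and $\beta_R=\beta_F+O(\omega)\in(\lo,\hi)$. Income
effects vanish at corners, and $0\in[\lo,\hi]$. So the mixture of the two
quantile populations, with weights $\mu$ and $1-\mu$, generates $F$ and satisfies
Assumption 3. It does not depend on $\Delta$.

Apply (\ref{third}) to each component. The terms $W_{A/\mu}(0)$ and $W_R(0)$
average to $W(0)$. The coefficient of $\Delta^3/6$ is
\[
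\int_0^1\bigl[\beta_A\,\D A+\beta_R\,\D(F-A)\bigr](s,p_0,n_0)\,ds .
\]
At $p=p_0$ we have $\D A=(1-\eps)\D F+O(\omega)$. So this coefficient can be made
arbitrarily close to $\beta\sigma$, by choosing $\eps$, then $\Lambda$, then
$\omega$. Letting $\beta$ approach $\hi$ or $\lo$, and comparing with (\ref{W})
and (\ref{Wexp}), completes the proof.
\end{proof}

\end{document}
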